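\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\Ksup}{\mathcal{K}^{\textup{sup}}}

\begin{document}

\title{\bfseries A short proof of the phase transition at the origin for Hermitised matrix products with external source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We revisit a Hermitised product of Ginibre matrices and a GUE matrix with external source, for which Liu described a phase transition at the origin with three limiting kernels. After moving one contour of the correlation kernel onto a hyperbola $\re v^2=\textup{const}$, we obtain all three limits by dominated convergence from a single majorant. The subcritical limit follows in the whole range conjectured by Liu. The supercritical limit contains a term that is missing from the original statement, and we prove that this term does not vanish.
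\end{abstract}

\section{Introduction and main results}\label{sect:intro}

\subsection{Motivations}

This paper concerns the eigenvalues near the origin of the Hermitised product
\begin{equation}\label{W}
W_M=G_M^*\cdots G_1^*HG_1\cdots G_M
\end{equation}
of independent random matrices. The integers $\nu_0=0$ and $\nu_1,\dots,\nu_M\ge0$ are fixed, and $G_m$ is an $(n+\nu_{m-1})\times(n+\nu_m)$ matrix of i.i.d.\ standard complex Gaussians. The $n\times n$ Hermitian matrix $H$ has density proportional to $e^{-\mathrm{tr}(H-B)^2}$, where the source $B$ is a deterministic Hermitian matrix with eigenvalues $b_1,\dots,b_n$.

With the identity in place of $H$, the determinantal structure of \eqref{W} was found by Akemann, Ipsen, Kieburg and Wei \cite{AIK13,AKW13}, and its hard edge limit by Kuijlaars and Zhang \cite{KZ14}. For $M=0$ one has the deformed GUE, in which Br\'ezin and Hikami \cite{BH98} discovered the Pearcey kernel; see also \cite{ABK05,BK07,TW06}. Forrester, Ipsen and Liu \cite{FIL18} solved the case $B=0$, and Forrester and Liu \cite{FL16} found a phase transition in a positive definite analogue of \eqref{W}. Later Kieburg \cite{Ki19} used saddle point analysis to treat scalar $B$ with more general factors in place of the $G_m$.

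The closest work is that of Liu \cite{Liu17}, who took all but finitely many $b_l$ equal to $\pm\sqrt{n/2}\,a$ and stated limits at the origin for $a\le 1/\sqrt2$, $a\approx1$ and $a>1$. Each regime has its own system of contours there. The first two are treated by steepest descent, with two propositions on the phase function and with the asymptotics of parabolic cylinder functions in two sectors.

Our aim is to replace this analysis by two elementary inequalities. The large parameter enters the kernel through the function $e^{v^2}(b^2-v^2)^N$ with $b$ real, and on the hyperbola $\re v^2=\kappa<b^2$ one has trivially
\[
\big|e^{v^2}(b^2-v^2)^N\big|\ge e^{\kappa}(b^2-\kappa)^N .
\]
The Ginibre factors enter through a weight $g_M$, defined in \eqref{g} below. For $M\geq1$, one shift of the path of integration (Proposition~\ref{prop:fg}) gives
\begin{equation}\label{key}
|g_M(y,v)|\le C\,|y\im v|^{-1/2}\,e^{\max(\re v^2,\,0)} .
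\end{equation}
So both functions are under control on the same hyperbolas. The three regimes correspond to $\kappa<0$, $\kappa=0$ and $\kappa>0$, and none of them requires localisation near a saddle point.

Some ingredients are borrowed. Letting the contours cross, so that a residue yields the bulk limit, is a standard device for double integral kernels; see \cite{Jo01,Ok02}. It is also used in \cite{Ki19,Liu17}. The degenerate hyperbola $\kappa=0$ is the usual Pearcey contour \cite{BH98,TW06}, and in the variable $v^2$ each hyperbola is Laplace's vertical line for the reciprocal gamma function.

\subsection{Main results}

Put $f_0(x,u)=e^{x^2-2xu}$ and $g_0(y,v)=e^{-y^2+2yv}$. For $M\ge1$, $x\in\R$ and $y\in\R\setminus\{0\}$, define entire functions of $u$ and $v$ by
\begin{align}
f_M(x,u)&=\oint_{|s_1|=1}\!\cdots\oint_{|s_M|=1} f_0\Big(\frac{x}{s_1\cdots s_M},u\Big)\prod_{m=1}^M s_m^{-\nu_m}e^{s_m}\frac{ds_m}{2\pi i s_m},\label{f}\\
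g_M(y,v)&=\int_0^\infty\!\cdots\int_0^\infty g_0\Big(\frac{y}{t_1\cdots t_M},v\Big)\prod_{m=1}^M t_m^{\nu_m}e^{-t_m}\frac{dt_m}{t_m}.\label{g}
\end{align}
Throughout, $\mathcal L$ is an upward vertical line lying outside the loop with which it is paired, and loops run anticlockwise. We first recall the correlation kernel from \cite{Liu17}.

\begin{prop}\label{prop:kernel}
The non-zero eigenvalues of $W_M$ form a determinantal point process with kernel
\begin{equation}\label{kernel}
K_n(x,y)=\frac1{2(\pi i)^2}\int_{\mathcal L}du\oint_{\mathcal C_{\mathbf b}}dv\,
\frac{f_M(x,u)g_M(y,v)}{u-v}\,e^{u^2-v^2}\prod_{l=1}^n\frac{u-b_l}{v-b_l},
\end{equation}
where $\mathcal C_{\mathbf b}$ is a loop around $b_1,\dots,b_n$. Moreover $\int_\R K_n(x,y)\,dy=1$.
\end{prop}

For $\kappa\in\R$ let $\Sigma_\kappa=\{v:\re v^2=\kappa\}$, oriented so that the region $\Omega_\kappa=\{v:\re v^2>\kappa\}$ lies to its left. The next formula is the starting point in all three regimes.

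\begin{thm}\label{thm:hyp}
Let $M\ge1$ and suppose that $b_l^2\ne\kappa$ for all $l$. Then
\begin{equation}\label{hyp}
K_n(x,y)=A+\frac1{2(\pi i)^2}\int_{i\R}du\int_{\Sigma_\kappa}dv\,
\frac{f_M(x,u)g_M(y,v)}{u-v}\,e^{u^2-v^2}\prod_{l=1}^n\frac{u-b_l}{v-b_l},
\end{equation}
and the double integral converges absolutely. For $\kappa<0$,
\[
A=\frac1{\pi i}\int_{-i\sqrt{|\kappa|}}^{i\sqrt{|\kappa|}}f_M(x,v)g_M(y,v)\,dv .
\]
For $\kappa=0$, $A=0$. For $\kappa>0$, $A$ is the integral \eqref{kernel} with the loop enclosing only those $b_l$ for which $b_l^2<\kappa$.
\end{thm}

The limiting kernels involve the Meijer $G$-functions \cite{Ol10}
\begin{align}
\FF(z)&=G^{1,0}_{0,M+1}\Big({-\atop 0,-\nu_1,\dots,-\nu_M}\Big|z\Big)=\sum_{k\ge0}\frac{(-z)^k}{k!\,\mu_k},\qquad \mu_k=\prod_{m=1}^M(\nu_m+k)!,\label{F}\\
\GG(z)&=G^{M+1,0}_{0,M+1}\Big({-\atop 0,\nu_1,\dots,\nu_M}\Big|z\Big)=\frac1{2\pi i}\int_{\frac12+i\R}\Gamma(s)\prod_{m=1}^M\Gamma(\nu_m+s)\,z^{-s}ds,\label{G}
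\end{align}
with $|\arg z|<\pi$ in \eqref{G}. For $M=0$ both are to be read as $e^{-z}$. We can now state the main theorem.

\begin{thm}[Phase transition at the origin]\label{thm:main}
Fix $M,r\ge0$ and let $n=r+2N$. Suppose that $N$ of the numbers $b_{r+1},\dots,b_n$ equal $b=\sqrt{n/2}\,a$ and the other $N$ equal $-b$. As $N\to\infty$, the following limits hold uniformly for $x,y$ in compact subsets of $\R\setminus\{0\}$.

\smallskip
\textup{(i)} Let $0\le a<1$, and let $b_1,\dots,b_r$ be any real numbers, possibly depending on $n$. With $\lambda=\sqrt{2(1-a^2)n}$,
\begin{equation}\label{sub}
\frac1\lambda K_n\Big(\frac x\lambda,\frac y\lambda\Big)\to\frac1{2\pi i}\int_{C_R}\FF\big(-\sgn(y)xv\big)\,\GG(|y|v)\,dv,
\end{equation}
where $C_R$ runs from $-i$ to $i$ through the right half-plane.

\smallskip
\textup{(ii)} Let $a=(1-\frac{\tau}{2\sqrt n})^{-1}$ with $\tau\in\R$, let $0\le p\le r$, and fix non-zero real numbers $a_1,\dots,a_r$. Let $b_l=2^{-1/2}n^{1/4}a_l$ for $l\le p$ and $b_l=\sqrt{n/2}\,a_l$ for $p<l\le r$. With $\lambda=\sqrt{2\sqrt n}$,
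\begin{equation}\label{crit}
\frac1\lambda K_n\Big(\frac x\lambda,\frac y\lambda\Big)\to\frac1{(2\pi i)^2}\int_{i\R}du\int_{\Sigma_0}dv\,
\frac{\FF(xu)\GG(-yv)}{u-v}\,e^{\frac\tau2(u^2-v^2)-\frac14(u^4-v^4)}\prod_{l=1}^p\frac{u-a_l}{v-a_l}.
\end{equation}

\textup{(iii)} Let $a>1$ and $0\le p\le r$, and fix real numbers $a_1,\dots,a_r$ with $a_l\neq0$ for $l>p$. Let $b_l=a_l$ for $l\le p$ and $b_l=\sqrt{n/2}\,a_l$ for $p<l\le r$. Put $\gamma=1-a^{-2}$ and
\[
J(u,v)=\frac1{2(\pi i)^2}\,\frac{f_M(x,u)g_M(y,v)}{u-v}\,e^{\gamma(u^2-v^2)}\prod_{l=1}^p\frac{u-a_l}{v-a_l}.
\]
Then
\begin{equation}\label{sup}
K_n(x,y)\to\Ksup(x,y)+\mathcal R(x,y),\qquad \Ksup(x,y)=\int_{\mathcal L}du\oint_{\mathcal C_{\mathbf a}}dv\,J(u,v),
\end{equation}
where $\mathcal C_{\mathbf a}$ is a loop around $a_1,\dots,a_p$. Here $\mathcal R=0$ if $M=0$, while for $M\ge1$
\[
\mathcal R(x,y)=\int_{i\R}du\int_{\Sigma_{q^2}}dv\,J(u,v)
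\]
with any $q>0$ that exceeds $|a_1|,\dots,|a_p|$.
\end{thm}

In \cite[Theorem 3(iii)]{Liu17} the supercritical limit is given as $\Ksup$ alone, for $p>1$. That statement is true for $M=0$. It is false for every $M\ge1$, by the following result, so the term $\mathcal R$ cannot be dropped.

\begin{prop}\label{prop:R}
In part \textup{(iii)} let $M\ge1$ and $p\ge1$. Then $\int_\R\mathcal R(x,y)\,dy\ne0$ for all $x\neq0$ outside a discrete set. In particular, $K_n$ does not converge to $\Ksup$.
\end{prop}

\begin{remark}
Parts (i) and (ii) contain the corresponding parts of \cite[Theorem 3]{Liu17}. Part (i) is stated there for $a\le1/\sqrt2$ and $|b_l|<\sqrt{n/2}\,(1+a)$, and the range $a<1$ is conjectured in \cite[Remark 1]{Liu17}. In (ii), the two wedges that form $\Sigma_0$ are Liu's contours $\Sigma_\pm$. As in the proof given there, they pass through the origin, which keeps $-yv$ off the branch cut of $\GG$.
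\end{remark}

Section~\ref{sect:kernel} proves Proposition~\ref{prop:kernel} and Theorem~\ref{thm:hyp}. Section~\ref{sect:limits} proves Theorem~\ref{thm:main} for $M\ge1$, and ends with the estimates for $f_M$ and $g_M$, whose proof uses nothing else in the paper. Proposition~\ref{prop:R} and the classical case $M=0$ are treated in Section~\ref{sect:further}.

\section{Double integrals for the correlation kernel}\label{sect:kernel}

Theorem~\ref{thm:main} is a statement about the explicit integral \eqref{kernel}. For completeness we derive this integral, using Lagrange interpolation as in \cite{Liu17} and the transforms of \cite{CKW15}.

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
By continuity we may take the $b_j$ distinct. The eigenvalues of $H$ have density proportional to $\prod_{i<j}(x_j-x_i)\det[w_j(x_i)]$ with $w_j=g_0(\cdot,b_j)$; see \cite{Jo01}. By \cite[Lemma 2]{FIL18}, if an $n\times n$ Hermitian matrix $X$ has an eigenvalue density of this form and $G$ is an independent $n\times(n+\nu)$ standard complex Gaussian matrix, then the non-zero eigenvalues of $G^*XG$ have a density of the same form, with $w_j(x)$ replaced by $\int_0^\infty t^\nu e^{-t}w_j(x/t)\,dt/t$. Zero eigenvalues may be discarded at each step by unitary invariance, so $W_M$ has weights $w_j=g_M(\cdot,b_j)$. By \cite{Bo99}, such an ensemble is determinantal with kernel $\sum_jp_j(x)w_j(y)$, where the $p_j$ are polynomials of degree less than $n$ with $\int p_jw_k=\delta_{jk}$.

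The passage from $f_0$ to $f_M$ divides the Taylor coefficient of $x^k$ by $\mu_k$, and the passage from $g_0$ to $g_M$ multiplies the $k$-th moment in $y$ by $\mu_k$. In particular,
\begin{equation}\label{mass}
\int_\R g_M(y,v)\,dy=\sqrt\pi\,\mu_0\,e^{v^2}.
\end{equation}
For a polynomial $\ell$ put $T\ell(x)=\frac1{\pi i}\int_{\mathcal L}f_M(x,u)e^{u^2}\ell(u)\,du$. We claim that $T\ell$ is a polynomial of the same degree and that
\[
\int_\R T\ell(y)\,g_M(y,v)\,dy=e^{v^2}\ell(v),\qquad v\in\R.
\]
The factors $\mu_k$ cancel, so it suffices to take $M=0$. Let $\xi,\eta$ be independent with density $\pi^{-1/2}e^{-t^2}$. Then $T\ell(x)=\pi^{-1/2}\,\mathbb E\,\ell(x+i\eta)$, and the claim is the mean value property $\mathbb E\,\ell(v+\xi+i\eta)=\ell(v)$.

Hence $p_j=e^{-b_j^2}T\ell_j$, where $\ell_j(u)=\prod_{l\ne j}(u-b_l)/(b_j-b_l)$. The sum $\sum_jp_j(x)w_j(y)$ is \eqref{kernel} evaluated by residues in $v$. Finally, \eqref{mass} and $\sum_j\ell_j=1$ give $\int K_n(x,y)\,dy=\sqrt\pi\mu_0\,T1=1$.
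\end{proof}

Next we introduce the majorant that serves in all three regimes,
\begin{equation}\label{major}
\mathcal M(u,v)=\frac{e^{-|u|}}{|u-v|\,|\im v|^{1/2}} .
\end{equation}
It is integrable on $i\R\times\Sigma_\kappa$ for every $\kappa$. Indeed, its integral in $u$ is at most
\[
C\,|\im v|^{-1/2}\log\big(1+|\re v|^{-1}\big).
\]
This is locally integrable on $\Sigma_\kappa$, which meets the coordinate axes only at non-zero angles, and it is $O(|v|^{-3/2})$ at infinity.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Write $P(u)=\prod_{l=1}^n(u-b_l)$ and
\[
U(u)=f_M(x,u)e^{u^2}P(u),\qquad V(v)=\frac{g_M(y,v)e^{-v^2}}{P(v)},\qquad \Phi(v)=\frac1{2\pi i}\int_{i\R}\frac{U(u)}{u-v}\,du .
\]
The function $U$ has Gaussian decay in vertical strips. By \eqref{key}, $V=O(|\im v|^{-1/2})$ on $\Sigma_\kappa$, and also in $\Omega_\kappa$ for large $|v|$. So the integrand in \eqref{hyp} is $O(\mathcal M)$.

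Shifting the line of integration shows that the restrictions of $\Phi$ to the right and left half-planes extend to entire functions $\Phi_+$ and $\Phi_-$, with $\Phi_--\Phi_+=U$. Since $UV=f_Mg_M$ is entire, $\Phi_+V$ and $\Phi_-V$ have the same residues. By \eqref{kernel}, $K_n(x,y)$ is twice the sum of these residues.

We collect the residues in $\Omega_\kappa$ by integrating over the boundary $\mathcal C$ of $\Omega_\kappa\cap\{|v|<R\}$, with $R$ large. If $\kappa\ge0$, this set has one component in each half-plane, and we use $\Phi_+$ on the right one and $\Phi_-$ on the left one. The poles outside $\Omega_\kappa$ contribute $A$, so
\begin{equation}\label{closed}
K_n(x,y)=A+\frac1{\pi i}\int_{\mathcal C}\Phi(v)V(v)\,dv .
\end{equation}
If $\kappa<0$, then $\mathcal C$ is a single loop around all the poles, and we use $\Phi_+$. On the left half of $\mathcal C$, which runs from $i\sqrt{|\kappa|}$ to $-i\sqrt{|\kappa|}$, we have $\Phi_+V=\Phi V-f_Mg_M$. This again gives \eqref{closed}.

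On the circular arcs of $\mathcal C$ we have $|\re v|\ge R/2$, hence $\Phi=O(1/R)$. The arcs therefore contribute $O(R^{-1/2})$, and letting $R\to\infty$ proves \eqref{hyp}.
\end{proof}

\section{Scaling limits at the origin}\label{sect:limits}

In this section $M\ge1$ and $n$ is large. To obtain uniformity on compact sets, we let $x,y$ depend on $n$ and converge to non-zero limits. The constants $C,c>0$ do not depend on $n$, $u$ or $v$.

In parts (i) and (ii) put $\sigma=\lambda/2$, and in part (iii) put $\sigma=\lambda=1$. Let
\[
\kappa=-1\ \text{ in (i)},\qquad \kappa=0\ \text{ in (ii)},\qquad \kappa=q^2\ \text{ in (iii)}.
\]
Apply Theorem~\ref{thm:hyp} with $\sigma^2\kappa$ in place of $\kappa$, and replace $u,v$ by $\sigma u,\sigma v$. This gives
\begin{equation}\label{scaled}
\frac1\lambda K_n\Big(\frac x\lambda,\frac y\lambda\Big)=\frac A\lambda+\frac{\sigma/\lambda}{2(\pi i)^2}\int_{i\R}du\int_{\Sigma_\kappa}dv\,
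\frac{f_M(\frac x\lambda,\sigma u)\,g_M(\frac y\lambda,\sigma v)}{u-v}\,\frac{E_n(u)}{E_n(v)}\prod_{l=1}^r\frac{u-\hat b_l}{v-\hat b_l},
\end{equation}
where $A$ is evaluated at $(x/\lambda,y/\lambda)$, $\hat b_l=b_l/\sigma$, and
\[
E_n(u)=e^{D\zeta}(1-\zeta)^N,\qquad \zeta=\frac{\sigma^2(u^2-\kappa)}{D},\qquad D=b^2-\sigma^2\kappa>0 .
\]

The following bounds hold in all three cases, for $u\in i\R$ and $v\in\Sigma_\kappa$.
\begin{itemize}
\item On $\Sigma_\kappa$ the variable $\zeta$ is purely imaginary, so $|E_n(v)|\ge1$.
\item Since $\sigma^2\kappa$ is bounded above, Proposition~\ref{prop:fg} below gives
\[
|f_M(x/\lambda,\sigma u)|\le Ce^{C|u|},\qquad |g_M(y/\lambda,\sigma v)|\le C|\im v|^{-1/2}.
\]
\item The $\hat b_l$ are real, and $\hat b_l^2$ stays away from $\kappa$. As $\Sigma_\kappa$ is asymptotic to the diagonals, $|v-\hat b_l|\ge c(1+|\hat b_l|)$. So the product in \eqref{scaled} is at most $C(1+|u|)^r$ in modulus.
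\end{itemize}
Consequently the integrand in \eqref{scaled} is dominated by $C\mathcal M(u,v)$ as soon as
\begin{equation}\label{check}
|E_n(u)|\le Ce^{-c|u|^2},\qquad u\in i\R .
\end{equation}
In each case it remains to check \eqref{check} and to take pointwise limits.

\begin{proof}[Proof of Theorem~\ref{thm:main}: part (i)]
Here $D=n/2=N+r/2$ and $\zeta=(1-a^2)(1+u^2)$, so
\[
E_n(u)=e^{r\zeta/2}\big(e^\zeta(1-\zeta)\big)^N .
\]
For $u\in i\R$ we have $\zeta\le1$. Hence $e^\zeta(1-\zeta)$ lies in $[0,1]$, and it equals $1$ only for $u=\pm i$. Thus $0\le E_n(u)\le e^{r/2}e^\zeta(1-\zeta)$, which gives \eqref{check}, and $E_n(u)\to0$ for $u\ne\pm i$. So the double integral in \eqref{scaled} tends to zero.

By Proposition~\ref{prop:fg} and dominated convergence, with majorant $C|v|^{-1/2}$ on the segment $[-i,i]$,
\[
\frac A\lambda=\frac1{2\pi i}\int_{-i}^if_M\Big(\frac x\lambda,\frac{\lambda v}2\Big)g_M\Big(\frac y\lambda,\frac{\lambda v}2\Big)dv\to\frac1{2\pi i}\int_{-i}^i\FF(xv)\GG(-yv)\,dv .
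\]
Replace $v$ by $-\sgn(y)v$. Since $\GG(z)=O(|z|^{-1/2})$ by \eqref{G}, the segment can be moved to $C_R$, and \eqref{sub} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: part (ii)]
Here $A=0$, $\zeta=u^2/(a^2\sqrt n)$ and $D-N=\tau\sqrt n/2+O(1)$. Therefore
\[
\log E_n(u)=(D-N)\zeta-\tfrac12N\zeta^2+O(N|\zeta|^3)\to\tfrac\tau2u^2-\tfrac14u^4
\]
locally uniformly in $\mathbb C$. The function $\psi_n(s)=\log E_n(i\sqrt s)$ is concave on $[0,\infty)$, vanishes at $0$, and tends to $-\tau s/2-s^2/4$. So for a suitable fixed $s_0>0$ we have $\psi_n(s_0)\le-s_0$, and concavity gives $\psi_n(s)\le-s$ for all $s\ge s_0$. On $[0,s_0]$ the $\psi_n$ are uniformly bounded. This proves \eqref{check}.

For $l\le p$ we have $\hat b_l=a_l$, while the factors with $l>p$ tend to $1$. By Proposition~\ref{prop:fg}, the numerator $f_Mg_M$ tends to $\FF(xu)\GG(-yv)$. Dominated convergence gives \eqref{crit}.
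\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: part (iii)]
Here $\zeta=(u^2-q^2)/D$ and $N/D\to a^{-2}<1$. Hence $E_n(u)\to e^{\gamma(u^2-q^2)}$ locally uniformly in $\mathbb C$, and
\[
|E_n(u)|\le\exp\Big(\re u^2+\frac ND\,|u^2-q^2|\Big).
\]
This gives \eqref{check}, on $i\R$ and on any other fixed vertical line. The factors with $l>p$ tend to $1$, so the double integral in \eqref{scaled} tends to $\mathcal R(x,y)$. The term $A$ has the same integrand on the fixed contours $\mathcal L\times\mathcal C_{\mathbf a}$. These are disjoint and $\mathcal C_{\mathbf a}$ is compact, so $A\to\Ksup(x,y)$, again by dominated convergence.
\end{proof}

We now prove the estimates used above. The third bound in (a) is needed only for Proposition~\ref{prop:R}.

\begin{prop}\label{prop:fg}
Let $M\ge1$, $x\in\R$, $y\in\R\setminus\{0\}$, $u\in\mathbb C$ and $v\in\mathbb C\setminus\R$. Put $\rho=\max(\re v^2,0)$.

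\textup{(a)} With a constant $C$ depending only on $\nu_1,\dots,\nu_M$,
\[
|f_M(x,u)|\le Ce^{x^2+2|xu|},\qquad |g_M(y,v)|\le \frac{Ce^{\rho}}{|y\im v|^{1/2}},\qquad \int_\R|g_M(y,v)|\,dy\le Ce^{\rho}.
\]

\textup{(b)} As $\lambda\to\infty$, locally uniformly in $x$ and $y$,
\[
f_M(x/\lambda,\lambda u/2)\to\FF(xu),\qquad\text{and}\qquad g_M(y/\lambda,\lambda v/2)\to\GG(-yv)\quad\text{if }\re v^2\le0 .
\]
\end{prop}

\begin{proof}
The bound for $f_M$ is immediate from \eqref{f}. For the limit, observe that $f_0(x/\lambda,\lambda u/2)\to e^{-xu}$ locally uniformly in complex $x$, and that \eqref{f} divides the coefficient of $x^k$ by $\mu_k$.

Since $g_M(-y,v)=g_M(y,-v)$ and $g_M(y,\bar v)=\overline{g_M(y,v)}$, we may assume that $y>0$ and $v=\alpha+i\beta$ with $\beta>0$. By Mellin inversion, the multiplicative convolution of the functions $t^{\nu_m}e^{-t}$ is
\begin{equation}\label{phi}
\varphi(t)=\frac1{2\pi i}\int_{\delta+i\R}\prod_{m=1}^M\Gamma(\nu_m+s)\,t^{-s}ds,\qquad\delta>0 .
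\end{equation}
By Stirling's formula, $\varphi$ is analytic for $|\arg t|<\pi/2$, and for every $\delta>0$
\begin{equation}\label{phibound}
|\varphi(t)|\le C_\delta|t|^{-\delta},\qquad|\arg t|\le\arctan2 .
\end{equation}
Substituting $z=y/(t_1\cdots t_M)$ in \eqref{g} gives
\begin{equation}\label{gz}
g_M(y,v)=\int_0^\infty\varphi\Big(\frac yz\Big)\,e^{2zv-z^2}\,\frac{dz}z .
\end{equation}
By \eqref{phibound} and the Gaussian decay, we may move the path to the segment $z=t(\frac12+i)$, $0\le t\le\beta$, followed by the half-line $z=\xi+i\beta$, $\xi\ge\beta/2$. On the segment,
\begin{equation}\label{seg}
\re(2zv-z^2)=t\alpha-2t\beta+\tfrac34t^2\le t(\alpha-\beta)-\tfrac14t\beta\le\rho-\tfrac14t\beta .
\end{equation}
The last step is clear if $\alpha\le\beta$, and otherwise it follows from $t\le\alpha+\beta$. On the half-line, $|z|\ge\beta$ and
\begin{equation}\label{half}
\re(2zv-z^2)=\re v^2-(\xi-\alpha)^2\le\rho-(\xi-\alpha)^2 .
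\end{equation}

(a) Taking $\delta=\frac12$ in \eqref{phibound}, we obtain
\[
|g_M(y,v)|\le Ce^\rho y^{-1/2}\Big(\int_0^\infty t^{-1/2}e^{-t\beta/4}dt+\sqrt\pi\,\beta^{-1/2}\Big)=3\sqrt\pi\,Ce^\rho(y\beta)^{-1/2}.
\]
Taking $\delta=\frac12$ and $\delta=2$ shows that $\int_0^\infty|\varphi(y/z)|\,dy\le C|z|$ along the path. Hence
\[
\int_0^\infty|g_M(y,v)|\,dy\le Ce^\rho\Big(\int_0^\beta e^{-t\beta/4}dt+\sqrt\pi\Big)\le C(2+\sqrt\pi)\,e^\rho .
\]

(b) Now $\rho=0$. Use the same path with $(y/\lambda,\lambda v/2)$ in place of $(y,v)$. By \eqref{half} and \eqref{phibound} with $\delta=\frac14$, the half-line contributes $O(\lambda^{1/4}\lambda^{-3/4})$, which tends to zero. After replacing $z$ by $z/\lambda$, the segment contributes
\[
\int\varphi\Big(\frac yz\Big)\,e^{zv-z^2/\lambda^2}\,\frac{dz}z,\qquad z=t(\tfrac12+i),\quad 0\le t\le\tfrac12\lambda^2\beta .
\]
By \eqref{seg} the integrand is dominated by $C(yt)^{-1/2}e^{-t\beta/8}$. So the integral tends to $\int\varphi(y/z)e^{zv}\,dz/z$ along the whole ray, locally uniformly in $y$. Insert \eqref{phi} with $\delta=\frac12$; the resulting double integral converges absolutely. Along this ray $\int z^{s-1}e^{zv}dz=\Gamma(s)(-v)^{-s}$ with the principal branch, and we arrive at \eqref{G} with argument $-yv$.
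\end{proof}

\section{The supercritical remainder and the deformed GUE}\label{sect:further}

In \cite{Liu17} the loops around $\pm b$ are discarded in the supercritical case because their limiting integrand has no pole. This step needs $g_M(y,v)e^{-\gamma v^2}$ to decay in sectors around the real axis, as it does for $M=0$. We show that for $M\ge1$ the conclusion fails.

\begin{proof}[Proof of Proposition~\ref{prop:R}]
Fix $x$. For $u\in i\R$ and $v\in\Sigma_{q^2}$, both $|u-v|$ and $|v-a_1|$ are at least $c|v|$. So in case (iii) the integrand of \eqref{scaled} is bounded by $Ce^{-|u|}|v|^{-2}|g_M(y,v)|$, with $C$ independent of $y$. By the third bound of Proposition~\ref{prop:fg}(a), this is integrable in $(u,v,y)$. The term $A$ is dominated in the same way. We may therefore pass to the limit in $\int K_n(x,y)\,dy=1$, which yields
\begin{equation}\label{sumrule}
\int_\R\Ksup(x,y)\,dy+\int_\R\mathcal R(x,y)\,dy=1 .
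\end{equation}

Let $Q(u)=\prod_{l\le p}(u-a_l)$. By \eqref{mass}, the first term of \eqref{sumrule} is a constant multiple of
\[
\int_{\mathcal L}f_M(x,u)\,e^{\gamma u^2}\ell(u)\,du,\qquad \ell(u)=\oint_{\mathcal C_{\mathbf a}}\frac{e^{v^2/a^2}Q(u)}{(u-v)Q(v)}\,dv .
\]
Here $\ell$ is a polynomial, since $Q(u)$ may be replaced by $Q(u)-Q(v)$. With $f_0$ in place of $f_M$, this Gaussian integral equals $e^{-x^2/(a^2-1)}$ times a polynomial in $x$, so it is not a non-zero constant. Passing from $f_0$ to $f_M$ only divides the Taylor coefficients by the positive numbers $\mu_k$. Thus the first term of \eqref{sumrule} is an entire function of $x$ that is not identically $1$, and the proposition follows.
\end{proof}

For $M=0$ the bound \eqref{key} is not available. A slight bending of the hyperbola makes up for it.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $M=0$]
Replace $\Omega_\kappa$ by
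\[
\Omega_\kappa'=\big\{v:\re v^2>\kappa+\tfrac12|\im v^2|\big\},
\]
and $\Sigma_\kappa$ by the boundary $\Sigma'_\kappa$ of this region. The asymptotes of $\Sigma'_\kappa$ make the angle $\frac12\arctan2\in(\frac\pi8,\frac\pi4)$ with the real axis. The function $g_0(y,v)e^{-v^2}$ has Gaussian decay in $\Omega_\kappa'$, so Theorem~\ref{thm:hyp} and \eqref{scaled} hold with the same proofs. The majorant $\mathcal M$ is integrable on $i\R\times\Sigma_\kappa'$ as before.

For $v\in\Sigma_\kappa'$ put $Y=|\im v^2|$, so that $Y\ge c|v|^2-C$. Then $\zeta=t(\frac12\pm i)$ with $t=\sigma^2Y/D$, and
\[
\log|E_n(v)|=\tfrac12(D-N)t+Nh(t),\qquad h(t)=\log|e^\zeta(1-\zeta)| .
\]
From $e^t\ge(1+t/2)^2$ we get
\[
e^{2h(t)}=e^t\big((1-t/2)^2+t^2\big)\ge(1-t^2/4)^2+t^2\ge1+t^2/2 .
\]
Since also $h(t)\sim t/2$ as $t\to\infty$, we have $h(t)\ge c\min(t,t^2)$. With the values of $D$ from Section~\ref{sect:limits}, $\log|E_n(v)|$ is therefore at least
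\[
h\big((1-a^2)Y\big)\ \text{ in (i)},\qquad c\min(\sqrt n\,Y,Y^2)-CY\ \text{ in (ii)},\qquad \gamma Y/4\ \text{ in (iii)}.
\]
In each case $|E_n(v)|\ge ce^{c|v|^2}$ for large $n$. This outweighs the bound $|g_0(y/\lambda,\sigma v)|\le e^{2|yv|}$, so the integrand of \eqref{scaled} is again dominated by $C\mathcal M$.

The pointwise limits $f_0(x/\lambda,\lambda u/2)\to e^{-xu}$ and $g_0(y/\lambda,\lambda v/2)\to e^{yv}$ are obvious, and the three proofs of Section~\ref{sect:limits} apply. In (ii), the rays of $\Sigma_0'$ can be rotated to those of $\Sigma_0$, because $e^{v^4/4}$ decays in the sectors between them. In (iii), the limiting integral over $\Sigma_{q^2}'$ vanishes by Cauchy's theorem, because $J(u,\cdot)$ is analytic in $\Omega'_{q^2}$ and has Gaussian decay there.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIK13}
G. Akemann, J. R. Ipsen and M. Kieburg,
\emph{Products of rectangular random matrices: singular values and progressive scattering}.
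Phys. Rev. E 88 (2013), 052118.

\bibitem{AKW13}
G. Akemann, M. Kieburg and L. Wei,
\emph{Singular value correlation functions for products of Wishart random matrices}.
J. Phys. A 46 (2013), 275205.

\bibitem{ABK05}
A. I. Aptekarev, P. M. Bleher and A. B. J. Kuijlaars,
\emph{Large $n$ limit of Gaussian random matrices with external source, Part II}.
Commun. Math. Phys. 259 (2005), 367--389.

\bibitem{BK07}
P. M. Bleher and A. B. J. Kuijlaars,
\emph{Large $n$ limit of Gaussian random matrices with external source, Part III: double scaling limit}.
Commun. Math. Phys. 270 (2007), 481--517.

\bibitem{Bo99}
A. Borodin,
\emph{Biorthogonal ensembles}.
Nucl. Phys. B 536 (1999), 704--732.

\bibitem{BH98}
E. Br\'ezin and S. Hikami,
\emph{Universal singularity at the closure of a gap in a random matrix theory}.
Phys. Rev. E 57 (1998), 4140--4149.

\bibitem{CKW15}
T. Claeys, A. B. J. Kuijlaars and D. Wang,
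\emph{Correlation kernels for sums and products of random matrices}.
Random Matrices Theory Appl. 4 (2015), 1550017.

\bibitem{FIL18}
P. J. Forrester, J. R. Ipsen and D.-Z. Liu,
\emph{Matrix product ensembles of Hermite type and the hyperbolic Harish-Chandra--Itzykson--Zuber integral}.
Ann. Henri Poincar\'e 19 (2018), 1307--1348. Numbering as in arXiv:1702.07100.

\bibitem{FL16}
P. J. Forrester and D.-Z. Liu,
\emph{Singular values for products of complex Ginibre matrices with a source: hard edge limit and phase transition}.
Commun. Math. Phys. 344 (2016), 333--368.

\bibitem{Jo01}
K. Johansson,
\emph{Universality of the local spacing distribution in certain ensembles of Hermitian Wigner matrices}.
Commun. Math. Phys. 215 (2001), 683--705.

\bibitem{Ki19}
M. Kieburg,
\emph{Hard edge statistics of products of P\'olya ensembles and shifted GUE's}.
arXiv:1909.04593.

\bibitem{KZ14}
A. B. J. Kuijlaars and L. Zhang,
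\emph{Singular values of products of Ginibre random matrices, multiple orthogonal polynomials and hard edge scaling limits}.
Commun. Math. Phys. 332 (2014), 759--781.

\bibitem{Liu17}
D.-Z. Liu,
\emph{Spectral statistics for product matrix ensembles of Hermite type with external source}.
arXiv:1706.06189.

\bibitem{Ok02}
A. Okounkov,
\emph{Symmetric functions and random partitions}.
In: Symmetric Functions 2001: Surveys of Developments and Perspectives, Kluwer, 2002, 223--252.

\bibitem{Ol10}
F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.),
\emph{NIST Handbook of Mathematical Functions}.
Cambridge University Press, 2010.

\bibitem{TW06}
C. A. Tracy and H. Widom,
\emph{The Pearcey process}.
Commun. Math. Phys. 263 (2006), 381--400.

\end{thebibliography}
\end{document}
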